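\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,xurl,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\title{The Borel--Serre Callias Index without Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

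\begin{abstract}
Wang and Wu attached a Callias class to the Borel--Serre space of a
Hilbert modular group. They showed that a finite quotient of the group
sends its higher index to the equivariant index of the cuspidal
Dolbeault operator. We give a short proof of this theorem, in every
degree and for all twists $m_j\geq2$. The Dolbeault operator is
Fredholm on the whole $L^2$-space, its kernel is cuspidal, and the
potential can be removed by lowering its exponent of growth to zero.
An explicit isometry carries the higher index to the finite quotient.
The argument uses neither Eisenstein series nor the Kasparov product
formula for the Callias class, which we recover separately.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 58J20; Secondary 19K35, 19K56, 11F41.

\medskip
\noindent\textbf{Keywords.}
Callias operators, Hilbert modular varieties, cusp forms,
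higher index, invertibility at infinity.

\section*{Introduction}

A Hilbert modular group $\Gamma$, attached to a totally real field of
degree $r$, acts on $X=\HH^r$ with noncompact quotient. The action
becomes cocompact on the Borel--Serre space $Z=\overline X^{\BS}$, so
an equivariant $K$-homology class of $Z$ has a higher index in
$K_0(C^*_{\max}(\Gamma))$. Wang and Wu \cite{WW} produced such a class
by adding a growing potential to a twisted Dolbeault operator, and
proved that its higher index determines the index on cusp forms. They
attribute the approach for $r=1$ to an unpublished manuscript of
Kasparov, which we have not seen. The purpose of this paper is to prove
their theorem by elementary estimates in the cusps.

To state it, let $\Gamma_0\triangleleft\Gamma$ be torsion-free of
finite index, with $M=\Gamma_0\backslash X$ and $Q=\Gamma/\Gamma_0$.
Let $D$ be the Dolbeault operator on forms of all bidegrees with values
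in $\boxtimes_jK_{\HH}^{m_j}$, where every $m_j\geq2$. The Callias
operator is
\[
 B=D+\Phi,\qquad \Phi=(\partial\beta\wedge)+(\partial\beta\wedge)^*,
\]
where the invariant function $\beta$ equals $\varepsilon q^2$ far out
in the cusps and $q=y_1\cdots y_r$ is the height. A superscript $M$
indicates descent to $M$, and
$\pi_{\max}:C^*_{\max}(\Gamma)\to C^*(Q)$ is the quotient map.
We prove that $B$ defines a class
$x_{\beta,\boldsymbol m}\in KK_0^\Gamma(C_0(Z),\mathbb C)$ whose
higher index $\alpha_{\beta,\boldsymbol m}$ satisfies
\[
 \boxed{\ (\pi_{\max})_*\alpha_{\beta,\boldsymbol m}
 =\Ind_Q\bigl((B^M)^+\bigr)
 =\Ind_Q\bigl((D^M_{\cusp})^+\bigr)\ }
 \quad\text{in }R(Q).
\]
This is the main theorem of \cite{WW}. We do not need the assumptions
made there that $\varepsilon$ is small and that $\Gamma_0$ is a
congruence subgroup.

In \cite{WW} the first equality is obtained by factorising
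$x_{\beta,\boldsymbol m}$ as a Kasparov product and descending the
factors through groupoid equivalences and the naturality of assembly.
Here a single resolvent estimate shows that multiplication by a
function in $C_c^\infty(Z)$ intertwines the bounded transforms modulo
compact operators. Applied to sections on $X$, this gives the class.
Applied to sections lifted from $M$, it gives the first equality.

For the second equality, \cite{WW} projects the potential onto constant
terms and inverts the resulting operator on the noncuspidal space. That
step rests on the Eisenstein spectral decomposition and on results of
Shimura and Langlands on the poles and growth of Eisenstein series. We
compare $B^M$ with $D^M$ itself. The kernel of $D^M$ is cuspidal, and
a Fourier expansion bounds $D^M$ from below in the cusps. The lower
bound survives along a path of potentials given there by
\[
 \beta_t=\varepsilon q^{2t},\qquad 0\leq t\leq1,
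\]
and the potential of the constant function $\beta_0$ is zero. No
information on the noncuspidal spectrum is required. In particular, we
neither use nor reprove the absence of residual spectrum shown
in \cite{WW}.

Several ingredients have earlier sources. The operator $B$, the
anticommutator bound and the weighted estimate of
Section~\ref{subsec:potential} come from \cite[Lemmas~1.3 and~1.4]{WW}.
The bound on Fourier frequencies and the vanishing in positive
antiholomorphic degree appear in the proofs of
\cite[Lemma~2.3 and Proposition~3.9]{WW}, and the vanishing goes back
to Matsushima--Shimura \cite{MS} for compact quotients. The $L^2$-index
on Hilbert modular varieties and more general locally symmetric spaces
was studied by M\"uller \cite{Muller} and Stern \cite{Stern}. Our
resolvent integral is that of Baaj--Julg \cite{BJ}, used with unbounded
commutators as for higher order cycles \cite{GMR}. The isometry is the
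usual cutoff embedding; compare the descent in \cite{HL}.
Lemma~\ref{lem:stability} combines Anghel's Fredholm criterion
\cite{Anghel} with a stability argument in the manner of
Vock--Hunziker \cite{VH}; see also Wahl \cite{Wahl}. Our contribution
is the deformation of the exponent and the resulting short route to the
theorem. All the lemmas are proved below.

Section~\ref{sec:callias} constructs the class, proves the first
equality, and recovers the product formula.
Section~\ref{sec:homotopy} proves the second equality.
Section~\ref{sec:forms} writes the index in terms of Hilbert cusp forms.

\section{The Callias class and its image under a finite quotient}
\label{sec:callias}

Let $F$ be totally real of degree $r$, and let
$\Gamma\subset\mathrm{PSL}_2(\mathbb R)^r$ be commensurable with
$\mathrm{PSL}_2(\mathcal O_F)$. Keep $\Gamma_0$, $M$ and $Q$ as above.
Give $X$ the metric $\sum_jy_j^{-2}(dx_j^2+dy_j^2)$, so that
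$|dz_j|^2=2y_j^2$, and let $K_{\HH}=T^{*1,0}\HH$. For integers
$m_j\geq2$ put
\[
 L=\boxtimes_{j=1}^rK_{\HH}^{m_j},\qquad
 E=\Lambda^{*,*}T^*X\otimes L,\qquad
 D=\bar\partial_L+\bar\partial_L^*.
\]
The grading is the parity of the total degree. We write $E$ also for
the bundle on $M$, and $C$ for constants that may change from line to
line.

We recall the geometry of the cusps \cite[Chapter~I]{Freitag}. There are
a number $R_0$ and a smooth invariant height $q:X\to(0,\infty)$ whose
sublevel sets in $M$ are compact, with the following property. On each
component of $\{q>R_0\}$, after a change of coordinates in
$\mathrm{PSL}_2(\mathbb R)^r$, one has $q=y_1\cdots y_r$ and the
component is the horoball $y_1\cdots y_r>R_0$. Its stabiliser in
$\Gamma_0$ consists of maps $z_j\mapsto\epsilon_jz_j+b_j$ with
$\epsilon_j>0$ and $\prod_j\epsilon_j=1$, and the translations among
them form a lattice $\mathfrak t\subset\mathbb R^r$. Each of the
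finitely many cusps of $M$ is thus fibred by tori
$\mathbb R^r/\mathfrak t$. Up to rescaling the coordinates, the dual
lattice $\mathfrak t^*$ lies in a fractional ideal of $F$. Hence, for
some $\delta_0>0$,
\begin{equation}\label{eq:norm}
 |\nu_1\cdots\nu_r|\geq\delta_0
 \qquad(0\neq\nu\in\mathfrak t^*).
\end{equation}

The space $Z=\overline X^{\BS}$ is a manifold with boundary on which
$\Gamma$ acts smoothly, properly and cocompactly \cite{BS}. Near a
boundary component, coordinates are given by the $x_j$, the ratios
$y_j/y_r$, and the boundary defining function $q^{-1/r}$. On a compact
part of such a chart, $|dx_j|=y_j\leq Cq^{1/r}$ and the other
coordinates have bounded differentials. Since $q$ is bounded away from
zero, every $a\in C_c^\infty(Z)$ satisfies
\begin{equation}\label{eq:bs}
 |a|+|da|\leq C_a\,q,\qquad
 \supp a\cap\{q\leq R\}\ \text{is compact in $X$ for every }R.
\end{equation}

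Two standard analytic facts are used on the complete manifolds $X$ and
$M$. First, $D+V$ is essentially self-adjoint on $C_c^\infty$ for every
smooth self-adjoint endomorphism $V$ \cite{Chernoff}; we always take
the closure. Second, by the elliptic estimate and Rellich's lemma, a
set of sections $u$ with $u$ and $Du$ bounded in $L^2_{\mathrm{loc}}$ is
precompact in $L^2_{\mathrm{loc}}$. We call this \emph{local
compactness}.

\subsection{The potential in cusp coordinates}
\label{subsec:potential}

\begin{definition}
For a smooth real function $\varphi$, let
$\Phi_\varphi=(\partial\varphi\wedge)+(\partial\varphi\wedge)^*$.
Fix any $\varepsilon>0$ and a smooth function $\beta$ of $q$ which
vanishes for $q$ near $(0,R_0]$ and equals $\varepsilon q^2$ for
$q\geq R_1$, where $R_1>R_0$. Set $\Phi=\Phi_\beta$ and $B=D+\Phi$.
\end{definition}

Trivialise $E$ by the unitary frame built from the covectors
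$dz_j/(\sqrt2y_j)$ and $d\bar z_j/(\sqrt2y_j)$, which are invariant
under the stabiliser of the horoball. Let $e_j$ and $\bar e_j$ be the
corresponding exterior multiplications. The commuting projections
$p_j=e_je_j^*$ and $n_j=\bar e_j\bar e_j^*$ are the holomorphic and
antiholomorphic degrees in the $j$-th factor. Put $k_j=m_j+p_j$.
In the unitary frame of $K_{\HH}^k$, the operator $\bar\partial$ in the
variable $z_j$ becomes
\[
 T_j(k)=\sqrt2\,y_j^{k+1}\circ\partial_{\bar z_j}\circ y_j^{-k}
 =\tfrac1{\sqrt2}\bigl(y_j\partial_{x_j}+iy_j\partial_{y_j}-ik\bigr).
\]
Therefore
\begin{equation}\label{eq:D}
 D=\sum_jD_j,\qquad D_j=\bar e_jT_j(k_j)+\bar e_j^*T_j(k_j)^*.
\end{equation}
For a function $w$ of $q$, write $\dot w=q\,dw/dq$. On a horoball we
then have $\Phi_w=\dot w\Psi$, where
\[
 \Psi=\Phi_{\log q}=-\frac i{\sqrt2}\sum_j(e_j-e_j^*),
 \qquad \Psi^2=\frac r2 .
\]

\begin{lemma}\label{lem:anti}
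Let $w$ be a smooth real function of $q$. On a horoball, the
anticommutator $\{D,w\Psi\}$ is a bundle endomorphism of norm at most
$\frac r2(|w|+|\dot w|)$. Consequently,
\begin{equation}\label{eq:square}
 (D+w\Psi)^2-D^2\geq\tfrac r2\bigl(w^2-|w|-|\dot w|\bigr)
\end{equation}
pointwise.
\end{lemma}

\begin{proof}
The matrix $\Psi$ is constant and anticommutes with $\bar e_j$ and
$\bar e_j^*$. So it anticommutes with all of \eqref{eq:D} except the
terms $\frac i{\sqrt2}(\bar e_j^*-\bar e_j)p_j$. From
$[p_j,\Psi]=-\frac i{\sqrt2}(e_j+e_j^*)$ we get
\[
 \{D,\Psi\}=\tfrac12\sum_j(\bar e_j^*-\bar e_j)(e_j+e_j^*),
\]
and each product is unitary. Finally,
$\{D,w\Psi\}=w\{D,\Psi\}+[D,w]\Psi$, and $[D,w]$ has norm
$|\bar\partial w|=|\dot w|\sqrt{r/2}$.
\end{proof}

Take $w=\dot\beta$, which is $2\varepsilon q^2$ for $q\geq R_1$. Then
\eqref{eq:square} gives $B^2-D^2\geq r\varepsilon^2q^4-C$ everywhere.
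Passing to the closure, we obtain on both $X$ and $M$
\begin{equation}\label{eq:weight}
 \|q^2u\|\leq C\bigl(\|Bu\|+\|u\|\bigr),\qquad u\in\Dom B .
\end{equation}

\subsection{The cycle and its higher index}
\label{subsec:cycle}

Let $f(t)=t(1+t^2)^{-1/2}$, and let $C_0(Z)$ act on $L^2(X,E)$ by
multiplication. We denote the maximal assembly map by $\Ind_\Gamma$.

\begin{theorem}\label{thm:quotient}
The operator $f(B)$ defines a class
$x_{\beta,\boldsymbol m}\in KK_0^\Gamma(C_0(Z),\mathbb C)$, and $B^M$
has compact resolvent. The higher index
$\alpha_{\beta,\boldsymbol m}=\Ind_\Gamma(x_{\beta,\boldsymbol m})$
satisfies
\[
 (\pi_{\max})_*\alpha_{\beta,\boldsymbol m}=\Ind_Q\bigl((B^M)^+\bigr).
\]
\end{theorem}

We begin with a criterion for an operator to intertwine two bounded
transforms. For any self-adjoint $A$, the spectral theorem gives the
strongly convergent integral
\begin{equation}\label{eq:integral}
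 f(A)=\frac1\pi\int_0^\infty
 \bigl[(A-i\mu)^{-1}+(A+i\mu)^{-1}\bigr]\,d\lambda,
 \qquad \mu=\sqrt{1+\lambda^2}.
\end{equation}

\begin{lemma}\label{lem:intertwine}
Let $A_1,A_2$ be self-adjoint on Hilbert spaces $H_1,H_2$, and let
$J:H_1\to H_2$ be bounded. Suppose that $A_2J-JA_1=S$ on a core of
$A_1$, where $S:\Dom A_1\to H_2$ is such that $S(A_1-i\mu)^{-1}$ is
compact, with norm $O(|\mu|^{-1/2})$, for real $|\mu|\geq1$. Then
$f(A_2)J-Jf(A_1)$ is compact.
\end{lemma}

\begin{proof}
Since $A_2$ is closed and $S$ is continuous in the graph norm, the
identity extends to $\Dom A_1$. Hence
\[
 (A_2-i\mu)^{-1}J-J(A_1-i\mu)^{-1}
 =-(A_2-i\mu)^{-1}S(A_1-i\mu)^{-1}.
\]
The right side is compact with norm $O(|\mu|^{-3/2})$, so its integral
in \eqref{eq:integral} converges in norm.
\end{proof}

Let $Y$ be $X$ or $M$, and let $B^Y$ be the Callias operator on $Y$.
For a section $u$ on $Y$, write $\tilde u$ for its pullback to $X$.
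For $a\in C_c^\infty(Z)$ define
\[
 J_a:L^2(Y,E)\to L^2(X,E),\qquad J_au=a\tilde u .
\]
This map is bounded, because by properness $\supp a$ meets each
$\Gamma_0$-orbit in a bounded number of points.

\begin{lemma}\label{lem:compact}
The operators $J_a(B^Y-i)^{-1}$ and $f(B)J_a-J_af(B^Y)$ are compact.
\end{lemma}

\begin{proof}
Let $\kappa$ be either $a$ or the endomorphism $[D,a]$, and put
$Su=\kappa\tilde u$. By \eqref{eq:bs}, $\|Su\|\leq C\|qu\|$.
For $|\mu|\geq1$, let $\mathcal R_\mu=(B^Y-i\mu)^{-1}$. Then
$\|\mathcal R_\mu\|\leq|\mu|^{-1}$, and $\|q^2\mathcal R_\mu\|\leq C$
by \eqref{eq:weight}. The Cauchy--Schwarz inequality gives
\[
 \|S\mathcal R_\mu v\|^2
 \leq C\|q^2\mathcal R_\mu v\|\,\|\mathcal R_\mu v\|
 \leq C|\mu|^{-1}\|v\|^2 .
\]
Split $\kappa$ at height $R$. The part on $\{q\leq R\}$ has compact
support in $X$, so its contribution to $S\mathcal R_\mu$ is compact by
local compactness. The other part contributes an operator of norm at
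most $CR^{-1}\|q^2\mathcal R_\mu\|$. Thus $S\mathcal R_\mu$ is compact.

The choice $\kappa=a$ proves the first assertion. For $\kappa=[D,a]$
we have $BJ_a-J_aB^Y=S$ on $C_c^\infty(Y,E)$, and
Lemma~\ref{lem:intertwine} proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
The operator $f(B)$ is odd, self-adjoint and $\Gamma$-invariant.
Lemma~\ref{lem:compact} with $Y=X$ shows that $a(1-f(B)^2)$ and
$[f(B),a]$ are compact for $a\in C_c^\infty(Z)$, and hence for
$a\in C_0(Z)$. This defines $x_{\beta,\boldsymbol m}$.

We compute its index from the definition of assembly by descent and the
cutoff projection \cite{Kasparov,Valette}. Choose a real
$h\in C_c^\infty(Z)$ with $\sum_{\gamma\in\Gamma}(\gamma h)^2=1$, and
let $U_\gamma$ be the action on $L^2(X,E)$. Then
$\alpha_{\beta,\boldsymbol m}$ is the index of the compression of
$f(B)\otimes1$ to the range of the projection
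$\sum_\gamma hU_\gamma h\otimes\gamma$ on
$L^2(X,E)\otimes C^*_{\max}(\Gamma)$. Applying $\pi_{\max}$ replaces
$C^*_{\max}(\Gamma)$ by $C^*(Q)=\ell^2(Q)$ and $\gamma$ by its image
$\bar\gamma\in Q$. So $(\pi_{\max})_*\alpha_{\beta,\boldsymbol m}$ is
the $Q$-index of the compression of $f(B)\otimes1$ to the range of
\[
 \Pi=\sum_{\gamma\in\Gamma}hU_\gamma h\otimes\bar\gamma
 \qquad\text{on }L^2(X,E)\otimes\ell^2(Q).
\]
As usual in the identification $K_0(C^*(Q))=R(Q)$, an element $g\in Q$
acts here by right multiplication by $g^{-1}$.

Now take $Y=M$ and define
\[
 W:L^2(M,E)\to L^2(X,E)\otimes\ell^2(Q),\qquad
 Wu=\sum_{g\in Q}J_h(gu)\otimes g .
\]
This map is even, and it is equivariant since $W(gu)=(Wu)g^{-1}$.
By unfolding, $W^*(v\otimes g)$ is the section of $M$ whose pullback is
$\sum_{\bar\gamma=g^{-1}}U_\gamma(hv)$. Substitution gives
\[
 W^*W=\sum_\gamma(\gamma h)^2=1,\qquad WW^*=\Pi .
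\]
Thus $W$ identifies the compression with $W^*(f(B)\otimes1)W$.
Since $B^M$ commutes with $Q$, Lemma~\ref{lem:compact} shows that
$W(B^M-i)^{-1}$ and $(f(B)\otimes1)W-Wf(B^M)$ are compact. Multiply
both by $W^*$. It follows that $B^M$ has compact resolvent and that the
compression differs from $f(B^M)$ by an equivariant compact operator.
Their indices are therefore equal.
\end{proof}

\subsection{The product formula}
\label{subsec:product}

The same integral yields the factorisation in \cite[Theorem~1.2]{WW}.
It is not needed for the index formula. Put $G=f(\Phi)$. This
invariant endomorphism commutes with $C_0(Z)$, and
$1-G^2=(1+|\partial\beta|^2)^{-1}$ tends to zero at $\partial Z$.
Hence $(C_0(X,\Lambda^{*,0}T^*X),G)$ defines a class
$\Theta_\beta\in KK_0^\Gamma(C_0(Z),C_0(X))$. Let $D^{0,*}$ be the
restriction of $D$ to forms of holomorphic degree zero.

\begin{proposition}\label{prop:product}
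One has
$x_{\beta,\boldsymbol m}=\Theta_\beta\widehat\otimes_{C_0(X)}[D^{0,*}]$.
\end{proposition}

\begin{proof}
The exterior product identifies the tensor product of the two modules
with $L^2(X,E)$. For a homogeneous $(*,0)$-form $\omega$ vanishing at
infinity, put $J_\omega u=\omega\wedge u$. By the Connes--Skandalis
criterion, in its equivariant form \cite[\S2]{Kasparov}, it suffices to
check two conditions:
\begin{enumerate}
\item[(i)] $f(B)J_\omega-(-1)^{\deg\omega}J_\omega f(D^{0,*})$ is
compact for every $\omega$;
\item[(ii)] $a\{f(B),G\}a^*$ is positive modulo compact operators for
every $a\in C_0(Z)$.
\end{enumerate}
If $\omega$ is smooth and compactly supported, then
$BJ_\omega-(-1)^{\deg\omega}J_\omega D^{0,*}$ is a compactly supported
bundle map. Lemma~\ref{lem:intertwine}, local compactness and density
give (i).

For (ii) we follow Kucerovsky's argument \cite{Kucerovsky}. We have
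$G=w\Psi$ with $w=\dot\beta(1+\frac r2\dot\beta^2)^{-1/2}$, and both
$w$ and $\dot w$ are bounded. Since $\Phi G\geq0$,
Lemma~\ref{lem:anti} gives
$\operatorname{Re}\langle Bu,Gu\rangle\geq-C\|u\|^2$ on $C_c^\infty$,
and so on $\Dom B$. For $u=(B\pm i\mu)^{-1}v$ this yields
\[
 \operatorname{Re}\langle(B\pm i\mu)^{-1}v,Gv\rangle
 =\operatorname{Re}\langle Gu,Bu\rangle
 \geq-C\langle v,(B^2+\mu^2)^{-1}v\rangle .
\]
Integrating as in \eqref{eq:integral}, we find
$\{f(B),G\}\geq-2C(1+B^2)^{-1/2}$. Now (ii) follows from
Lemma~\ref{lem:compact}.
\end{proof}

\section{Removal of the potential}
\label{sec:homotopy}

From now on all operators act on $H=L^2(M,E)$, and we omit the
superscript $M$. Let $H_{\cusp}\subset H$ be the closed subspace of
sections whose constant terms, that is, their averages over the tori
$\mathbb R^r/\mathfrak t$, vanish at every cusp. It is graded and
$Q$-invariant. It reduces $D$, because on
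$\Gamma_0\backslash\mathrm{PSL}_2(\mathbb R)^r$ the cuspidal condition
is invariant under right translations and $D$ acts by right
derivatives. By definition, $D_{\cusp}$ is the resulting summand of $D$.

\begin{theorem}\label{thm:cusp}
The operators $D$ and $D_{\cusp}$ are Fredholm, and
\[
 \Ind_Q(B^+)=\Ind_Q(D^+)=\Ind_Q(D_{\cusp}^+)\qquad\text{in }R(Q).
\]
\end{theorem}

\subsection{The Dolbeault operator without potential}
\label{subsec:dolbeault}

The operators
\[
 \xi_j=-iy_j\partial_{x_j},\qquad
 \eta_j=-i\bigl(y_j\partial_{y_j}-\tfrac12\bigr)
\]
are symmetric for the hyperbolic measure and descend to each cusp.
They satisfy $[\eta_j,\xi_j]=-i\xi_j$ and
$\sqrt2\,T_j(k)=-\eta_j+i(\xi_j-k+\frac12)$. Hence
\begin{equation}\label{eq:TT}
\begin{aligned}
 2T_j(k)^*T_j(k)&=\eta_j^2+\xi_j^2-2k\xi_j+(k-\tfrac12)^2,\\
 2T_j(k)T_j(k)^*&=\eta_j^2+\xi_j^2-2(k-1)\xi_j+(k-\tfrac12)^2 .
\end{aligned}
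\end{equation}
The summands in \eqref{eq:D} anticommute, so $D^2=\sum_jD_j^2$.
Each $D_j^2$ preserves all the degrees. It equals
$T_j(k_j)^*T_j(k_j)$ where $n_j=0$, and $T_j(k_j)T_j(k_j)^*$ where
$n_j=1$. In the next two proofs we may therefore treat one multidegree
at a time and regard $k_j\geq2$ and $n_j\in\{0,1\}$ as numbers.

\begin{lemma}\label{lem:infinity}
There is $R_2\geq R_0$ such that $\|Du\|^2\geq\frac{9r}8\|u\|^2$ for
all smooth $u$ with compact support in $\{q>R_2\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:TT},
\[
 2D^2=\sum_j\eta_j^2+\sum_j\bigl(\xi_j^2-2(k_j-n_j)\xi_j\bigr)
      +\sum_j(k_j-\tfrac12)^2 .
\]
The first sum is nonnegative, and the last is at least $9r/4$. On the
torus over $y$, the middle sum multiplies the Fourier mode
$e^{2\pi i\nu\cdot x}$, $\nu\in\mathfrak t^*$, by
\[
 |\zeta|^2-2\sum_j(k_j-n_j)\zeta_j,\qquad \zeta_j=2\pi\nu_jy_j .
\]
This is zero for $\nu=0$. For $\nu\neq0$, \eqref{eq:norm} gives
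$|\zeta|\geq|\zeta_1\cdots\zeta_r|^{1/r}\geq2\pi(\delta_0q)^{1/r}$.
So the multiplier is positive for all $\nu\neq0$ once $q$ is large
enough.
\end{proof}

\begin{lemma}\label{lem:kernel}
Every element of $\ker D$ is a holomorphic $L$-valued $(*,0)$-form and
lies in $H_{\cusp}$.
\end{lemma}

\begin{proof}
Comparing the two lines of \eqref{eq:TT}, we obtain on all of $X$
\[
 D_j^2=T_j(k_j-n_j)^*\,T_j(k_j-n_j)+n_j(k_j-1).
\]
The metric identifies the given summand of $E$ equivariantly with
$\boxtimes_jK_{\HH}^{k_j-n_j}$, and $T_j(k_j-n_j)$ is the $j$-th
component of the $\bar\partial$-operator of this line bundle. It thus
descends to $M$, and we may integrate by parts there. Summing over
multidegrees gives $\|Du\|^2\geq\sum_j\|n_ju\|^2$ on $C_c^\infty(M,E)$,
and hence on $\Dom D$. If $Du=0$, then $u$ has antiholomorphic degree
zero, so $\bar\partial u=Du=0$.

In cusp coordinates, a component of $u$ now has the form
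$\phi\prod_j(dz_j)^{k_j}$ with $\phi$ holomorphic. The torus average of
$\phi$ is holomorphic and independent of $x$, so it is a constant
$\phi_0$. Averaging does not increase the $L^2$-norm. Therefore
$|\phi_0|^2\prod_jy_j^{2k_j-2}\,dx\,dy$ has finite integral over the
cusp. The cusp contains the tori over all large $y$ in a narrow open
cone about the diagonal, and $\prod_jy_j^{2k_j-2}$ is not integrable
there. Hence $\phi_0=0$.
\end{proof}

\subsection{Families that are uniformly invertible at infinity}
\label{subsec:stability}

The domain of our operator will change along the deformation. The next
lemma allows this, since it requires continuity of the potentials only
on compact sets. We use the following fact
\cite[Theorems~VIII.24(b) and~VIII.25(a)]{RS}. If self-adjoint operators
$A_s$ converge to $A$ at each vector of a common core, and $\pm\delta$
are not eigenvalues of $A$, then their spectral projections for
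$(-\delta,\delta)$ converge strongly to that of $A$.

\begin{lemma}\label{lem:stability}
Let $V_t$, $0\leq t\leq1$, be smooth, odd, self-adjoint, $Q$-invariant
endomorphisms of $E$, jointly continuous on $[0,1]\times M$, and put
$A_t=D+V_t$. Suppose that there are $c>0$ and a compact set
$\Omega\subset M$ such that
\[
 \|A_tu\|\geq c\|u\|\qquad
 \text{for all $t$ and all }u\in C_c^\infty(M\setminus\Omega,E).
\]
Then each $A_t$ is Fredholm, and $\Ind_Q(A_t^+)$ is independent of $t$.
\end{lemma}

\begin{proof}
Choose a real $\rho\in C_c^\infty(M)$ with $0\leq\rho\leq1$ and
$\rho=1$ near $\Omega$. Applying the hypothesis to $(1-\rho)u$ and
passing to the closure gives
\[
 c\|u\|\leq\|A_tu\|+C\|u\|_{L^2(\supp\rho)},\qquad u\in\Dom A_t,
\]
with $C$ independent of $t$. Fix $0<\delta<c$. We claim that
\begin{equation}\label{eq:noescape}
 \text{no unit vectors $u_\ell\in\Dom A_{t_\ell}$ with
 $\|A_{t_\ell}u_\ell\|\leq\delta$ tend weakly to zero.}
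\end{equation}
Indeed, the $V_t$ are uniformly bounded on compact sets. By local
compactness, such a sequence would tend to zero in $L^2(\supp\rho)$,
and this would give $c\leq\delta$.

Let $P_t$ be the spectral projection of $A_t$ for $(-\delta,\delta)$.
By \eqref{eq:noescape}, its range contains no infinite orthonormal
sequence. So $P_t$ has finite rank and $A_t$ is Fredholm. The projection
is even and equivariant, and $A_t$ is an odd equivariant automorphism of
$\ran P_t\ominus\ker A_t$. Thus
\[
 \Ind_Q(A_t^+)=[(\ran P_t)^+]-[(\ran P_t)^-].
\]

Now fix $t$, and choose $\delta$ so that $\pm\delta$ are not eigenvalues
of $A_t$. Then $P_s\to P_t$ strongly as $s\to t$. Hence the even
equivariant map $P_s:\ran P_t\to\ran P_s$ is injective for $s$ near $t$.
Suppose that it fails to be surjective along a sequence $s_\ell\to t$.
Choose a unit vector $u_\ell\in\ran P_{s_\ell}$ orthogonal to its image.
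Then $u_\ell$ is orthogonal to $\ran P_t$, and for every $v\in H$,
\[
 \langle u_\ell,v\rangle=\langle u_\ell,(P_{s_\ell}-P_t)v\rangle
 \longrightarrow0 .
\]
This contradicts \eqref{eq:noescape}. The map is therefore an
isomorphism for $s$ near $t$, and the index is locally constant.
\end{proof}

\subsection{Lowering the exponent}
\label{subsec:exponent}

Along the linear path $D+t\Phi$, the right side of \eqref{eq:square}
reaches $-9r/8$ arbitrarily far out, which cancels the bound of
Lemma~\ref{lem:infinity} exactly. We avoid this by varying the exponent
of $q$.

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Define
\[
 \beta_t=\varepsilon q^{2t}+t(\beta-\varepsilon q^2),\qquad
 A_t=D+\Phi_{\beta_t},\qquad 0\leq t\leq1 .
\]
Since $\beta_0$ is constant and $\beta_1=\beta$, we have $A_0=D$ and
$A_1=B$. Put $R=\max(1,R_1,R_2,3/\varepsilon)$. On $\{q>R\}$,
\[
 \Phi_{\beta_t}=w\Psi,\qquad w=2t\varepsilon q^{2t}\geq0,\qquad
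 w^2-|w|-|\dot w|=w(w-1-2t).
\]
If $t\leq\frac12$, the last expression is at least $w(w-2)\geq-1$.
If $t\geq\frac12$, then $w\geq\varepsilon q\geq3$ and it is
nonnegative. Lemmas~\ref{lem:anti} and~\ref{lem:infinity} give
\[
 \|A_tu\|^2\geq\|Du\|^2-\tfrac r2\|u\|^2\geq\tfrac{5r}8\|u\|^2
\]
for all $t$ and all smooth $u$ with compact support in $\{q>R\}$.
By Lemma~\ref{lem:stability}, $D$ is Fredholm and
$\Ind_Q(B^+)=\Ind_Q(D^+)$.

The direct summand $D_{\cusp}$ is then Fredholm as well. By
Lemma~\ref{lem:kernel} it has the same graded kernel as $D$, and so
the same equivariant index.
\end{proof}

Theorems~\ref{thm:quotient} and~\ref{thm:cusp} together prove the boxed
formula of the introduction.

\section{The index in terms of Hilbert cusp forms}
\label{sec:forms}

Lemma~\ref{lem:kernel} also evaluates the index. Let
$S_{\boldsymbol k}(\Gamma_0)$ be the $Q$-module of holomorphic cusp
forms of weight $\boldsymbol k$. For $F=\mathbb Q(\sqrt5)$,
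$\Gamma_0=\Gamma(2)$ and parallel powers, the following is the first
identity of \cite[Proposition~3.9]{WW}. We do not repeat the
fixed-point computation of the $A_5$-character given there.

\begin{proposition}
For every $F$ and all $m_j\geq2$,
\[
 (\pi_{\max})_*\alpha_{\beta,\boldsymbol m}
 =\sum_{\boldsymbol p\in\{0,1\}^r}(-1)^{p_1+\dots+p_r}
  \bigl[S_{2(\boldsymbol m+\boldsymbol p)}(\Gamma_0)\bigr]
 \qquad\text{in }R(Q).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kernel}, the part of $\ker D$ in holomorphic
multidegree $\boldsymbol p$ consists of holomorphic forms of weight
$2(\boldsymbol m+\boldsymbol p)$ with vanishing constant terms. They
are holomorphic at the cusps, by Koecher's principle if $r\geq2$ and by
square-integrability if $r=1$. Hence they are cusp forms. Conversely,
a cusp form has bounded pointwise norm \cite[Chapter~I]{Freitag} and $M$
has finite volume. It is therefore a square-integrable solution of
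$Du=0$, and it lies in $\ker D$ by essential self-adjointness. Taking
the graded sum and applying Theorems~\ref{thm:quotient}
and~\ref{thm:cusp} gives the formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anghel}
N.~Anghel, \emph{An abstract index theorem on non-compact Riemannian
manifolds}, Houston J. Math. \textbf{19} (1993), 223--237.

\bibitem{BJ}
S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et
op\'erateurs non born\'es dans les $C^*$-modules hilbertiens},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 875--878.

\bibitem{BS}
A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups},
Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem{Chernoff}
P.~R. Chernoff, \emph{Essential self-adjointness of powers of generators
of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem{Freitag}
E.~Freitag, \emph{Hilbert Modular Forms}, Springer, 1990.

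\bibitem{GMR}
M.~Goffeng, B.~Mesland and A.~Rennie, \emph{Untwisting twisted spectral
triples}, arXiv:1903.02463.

\bibitem{HL}
P.~Hochs and N.~P. Landsman, \emph{The Guillemin--Sternberg conjecture
for noncompact groups and spaces}, J. K-Theory \textbf{1} (2008),
473--533.

\bibitem{Kasparov}
G.~G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov
conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{Kucerovsky}
D.~Kucerovsky, \emph{The $KK$-product of unbounded modules},
$K$-Theory \textbf{11} (1997), 17--34.

\bibitem{MS}
Y.~Matsushima and G.~Shimura, \emph{On the cohomology groups attached to
certain vector valued differential forms on the product of the upper
half planes}, Ann. of Math. \textbf{78} (1963), 417--449.

\bibitem{Muller}
W.~M\"uller, \emph{Signature defects of cusps of Hilbert modular
varieties and values of $L$-series at $s=1$}, J. Differential Geom.
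\textbf{20} (1984), 55--119.

\bibitem{RS}
M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I:
Functional Analysis}, revised edition, Academic Press, 1980.

\bibitem{Stern}
M.~Stern, \emph{$L^2$-index theorems on locally symmetric spaces},
Invent. Math. \textbf{96} (1989), 231--282.

\bibitem{Valette}
A.~Valette, \emph{Introduction to the Baum--Connes Conjecture},
Birkh\"auser, 2002.

\bibitem{VH}
E.~Vock and W.~Hunziker, \emph{Stability of Schr\"odinger eigenvalue
problems}, Comm. Math. Phys. \textbf{83} (1982), 281--302.

\bibitem{Wahl}
C.~Wahl, \emph{A new topology on the space of unbounded selfadjoint
operators and the spectral flow}, arXiv:math/0607783.

\bibitem{WW}
H.~Wang and W.~Wu, \emph{Borel--Serre Callias classes and cuspidal
localization}, arXiv:2611.21192 (2026).

\end{thebibliography}
\end{document}
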